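\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\bf Breathing gravitational waves in warped flux compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the linear gravitational-wave signal between 3-branes, with all polarizations and amplitudes, in any smooth warped compactification to Minkowski$_4$ of Einstein gravity coupled to scalars and form fluxes. The breathing mode known on Ricci-flat products becomes a tower, which no warp factor, flux or potential can remove. Its amplitudes on two branes obey an exact sum rule with the universal value $1/3$, so breathing waves cannot be both heavy and weak. We also obtain a sharp upper bound on the lowest frequency of the tower, independent of the scalar potential, and show that the polarization content at high frequency counts the extra dimensions.
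\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational-wave detectors measure how a wave deforms space, as well as how fast it oscillates. General Relativity allows two such deformations, or polarizations, and a third would be direct evidence for new gravitational physics. Andriot and Lucena G\'omez \cite{ALG} showed that extra dimensions supply one. On Minkowski$_4$ times a compact Ricci-flat manifold of dimension $N$, they identified two signatures: a massless breathing mode, which stretches both transverse directions equally, and a tower of high-frequency waves. Their analysis fixes the amplitude of neither, and it does not extend the breathing mode to backgrounds with a non-constant warp factor, fluxes or a scalar potential. These ingredients are the ones used to stabilize a compactification, and one might expect them to remove the effect. Here we include all of them, and show that they can give the breathing mode a mass but cannot hide it.

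\subsection*{Background and state of the art}

The spin-2 part of the signal is well understood. Its mass operator depends only on the internal metric and the warp factor \cite{CEHS,BE}, and it has been used to compute gravitational-wave spectra on warped backgrounds \cite{AT,AMT,Bento}. The breathing mode comes instead from fluctuations of the internal metric, which mix with the matter fields. Its emission has been computed for tori \cite{Du}, while a recent forecast for third-generation detectors treats its amplitude as a free parameter \cite{Torri}.

Complete scalar spectra are known for unwarped products \cite{RSS,HLZ} and for particular six-dimensional models \cite{PRS}. The couplings of the scalar tower to a brane are known for tori \cite{GRW,Han}. For general warping, the kinetic term of the moduli and the constraints on them were derived in \cite{GM,DT}, and we build on this. A warped breathing mode of $p$-brane backgrounds was constructed in \cite{Underwood}.

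More is known for $N=1$. The Randall--Sundrum radion has the profile $e^{-2A}$ \cite{CGR}, its couplings to the two branes follow from \cite{GT}, and upper bounds on its mass are studied in \cite{DaRold}. It compensates for the different trace couplings of massless and massive gravitons, as locality in the fifth dimension requires \cite{PRZ,Lim}. That observation is the closest precedent for our sum rule. Related five-dimensional identities between scalar and spin-2 wave functions appear in \cite{CSW}.

The strongest general results that we know of come from scattering amplitudes. The lightest massive graviton, of mass $m_1$, must couple to a scalar with $\mu^2\le \frac43 m_1^2$ \cite{MV,BBH}, and the strength of such couplings is bounded below \cite{SY}. These are couplings to pairs of massive gravitons. They do not say whether the scalar is emitted by matter on a brane, or moves a detector there.

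\subsection*{Description of the work}

We consider Einstein gravity in $D=4+N$ dimensions, coupled to any sigma model with any potential and to abelian form fields. The background is any smooth solution that is a warped product of Minkowski$_4$ with a compact manifold $\M$. The source and the detector sit on probe 3-branes at equilibrium positions $y'$ and $y$.

We call $m_k$ and $\omega_k(y)$ the masses and wave functions of the spin-2 modes, and $\mu_a$ and $\alpha_a(y)$ those of the scalars. They are normalized so that $\omega_0=1$ and a massless scalar multiplies Newton's law on the brane by $1+\alpha_a(y)^2$. The full waveform is given in terms of these quantities in \eqref{wave}. From it we obtain the following effects.
\begin{description}
\item[1. A universal sum rule.] Let $d$ be the time that light takes to cross the extra dimensions from $y'$ to $y$. Then, as a distribution in $t$,
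\beq\label{intro}
\sum_a \alpha_a(y)\,\alpha_a(y')\cos(\mu_a t)=\frac13\qquad\text{for } |t|<d\,.
\eeq
On a stable background, the breathing waves of mass below any $\Lambda$ therefore have a total amplitude of at least $1/3$, up to an error that decays like $e^{-\Lambda d}$ times a power; see \eqref{bound}.
\item[2. Low frequencies.] Every background has a breathing deformation with profile $e^{-2A}$, whose strength and mean squared mass we compute exactly. This gives the sharp bound \eqref{mubar} on the lightest breathing mode, in terms of the fluxes and the warp factor alone. We also determine when a massless breathing mode exists.
\item[3. High frequencies.] For $N\ge2$ the high-frequency signal has six independent polarizations, one more than found in \cite{ALG}. The ratio of its scalar and spin-2 strengths tends to $2(N-1)/(3(N+2))$ on every background.
\end{description}
To our knowledge these results are new for general warped flux backgrounds. The main tool is a single Laplace-type operator whose spectrum contains both the scalar masses and the spin-2 masses.

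Section~\ref{sec:wave} constructs this operator and derives the waveform. Section~\ref{sec:effects} derives the three effects. Section~\ref{sec:disc} discusses their scope and observability, and Appendix~\ref{app} checks them on explicit backgrounds.

\section{Gravitational waves on a general warped background}\label{sec:wave}

We first specify the theory and the observable. We then derive the quadratic action, split the scalar perturbations into physical and gauge parts, and solve for the emitted wave.

\subsection{Background, branes and sources}

The action is
\beq\label{action}
S=\frac1{2\kappa_D}\int \dd^Dx\sqrt{|g_D|}\,\Big(\mathcal R_D-\sum_{q\ge0}\rho_q\Big)\,,
\eeq
\[
\rho_0=2V(\phi)\,,\qquad \rho_1=\gamma_{ij}(\phi)\,\partial_M\phi^i\partial^M\phi^j\,,\qquad \rho_{q\ge2}=\sum_{I:\,q_I=q}\tau_I(\phi)\,|F_I|^2\,.
\]
Here $F_I$ is a closed $q_I$-form, and the square of a $q$-form includes a factor $1/q!$. The metric $\gamma_{ij}$ and the functions $\tau_I$ are positive, and $V$ is arbitrary. The background is
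\beq
\dd s^2=w(y)\,\eta_{\mu\nu}\dd x^\mu\dd x^\nu+g_{mn}(y)\,\dd y^m\dd y^n\,,\qquad w=e^{2A}\,,
\eeq
with $\phi=\phi(y)$ and purely internal $F_I$. The manifold $\M$ is compact, connected and without boundary, and all fields are smooth. The symbols $\nabla$, $\Delta$ and $\mathcal R$ refer to $g_{mn}$, and internal integrals use its volume form. We define
\beq
\mathcal V=\int w\,,\qquad 8\pi G=\frac{\kappa_D}{\mathcal V}\,,\qquad \av{f}=\frac1{\mathcal V}\int w f\,,\qquad \Div\xi=\frac1w\nabla_m(w\xi^m)\,,
\eeq
so that $\av{\xi\cdot\nabla u}=-\av{u\Div\xi}$.

Let $(\rho_q)_{mn}=\partial\rho_q/\partial g^{mn}$, which has trace $q\rho_q$. The background Einstein equations are
\begin{align}
&W\equiv\frac1{N+2}\sum_q(q-1)\rho_q-\Delta A-4|\nabla A|^2=0\,,\label{bg1}\\
&\mathcal R_{mn}-4\big(\nabla_m\nabla_nA+\nabla_mA\nabla_nA\big)+\big(\Delta A+4|\nabla A|^2\big)g_{mn}=\sum_q(\rho_q)_{mn}\,.\label{bg2}
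\end{align}
Warped solutions are plentiful. Take any $g$ and $A$ for which the left-hand side of \eqref{bg2} is positive definite, for instance a round sphere with small $A$. Let $\phi$ be the identity map to $\M$, take that left-hand side as $\gamma_{ij}$, and define $V$ by \eqref{bg1}. The scalar equations then follow from the Bianchi identity. The no-go theorem of \cite{MN} does not apply, because $V$ may be positive.

We write the perturbation of the external metric as $\delta g_{D\,\mu\nu}=wH_{\mu\nu}$. Matter on a probe brane at $y'$ couples to it through
\beq\label{source}
S_{\rm source}=\frac12\int\dd^4x\;T^{\mu\nu}(x)\,H_{\mu\nu}(x,y')\,,\qquad \partial_\mu T^{\mu\nu}=0\,,
\eeq
where external indices are moved with $\eta_{\mu\nu}$, and $T=T^\mu{}_\mu$. A brane feels a force proportional to $\nabla A$, so it must sit at a critical point of $A$. We call such points \emph{brane positions}. There are always at least two, and if $A$ is constant every point is one.

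A diffeomorphism changes $H_{\mu\nu}$ by $2\partial_{(\mu}\xi_{\nu)}+2\,\xi^m\partial_mA\,\eta_{\mu\nu}$. At a brane position the second term vanishes. Hence \eqref{source} is gauge invariant, small displacements of the brane do not affect it, and $H_{\mu\nu}(x,y)$ is observable up to four-dimensional diffeomorphisms.

\subsection{Quadratic action and gauge identities}

We work in momentum space along the external directions. Retarded solutions are obtained by giving $p^0$ a large positive imaginary part, so we may take $p^2\ne0$. Under the little group of $p$, including reflections, the perturbations split into spin 2, spin 1, scalars and pseudoscalars, and these sectors do not mix. A conserved source has a spin-2 part $T_{\mu\nu}-\frac13(\eta_{\mu\nu}-p_\mu p_\nu/p^2)T$ and a scalar part fixed by $T$. Only these two sectors are excited.

For transverse-traceless $H_{\mu\nu}$ the quadratic Lagrangian is $-\av{H^{\mu\nu}(p^2+L)H_{\mu\nu}}/(64\pi G)$, independently of the matter content \cite{CEHS,BE}, where
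\beq
Lu=-\Div(w\nabla u)\,,\qquad L\omega_k=m_k^2\,\omega_k\,,\qquad \av{\omega_k\omega_l}=\delta_{kl}\,.
\eeq
We take the $\omega_k$ real, with $\omega_0=1$ and $m_k>0$ for $k\ge1$.

In the scalar sector, the components $\partial_\mu\partial_\nu E$ of $H_{\mu\nu}$, $\partial_\mu B_m$ of $\delta g_{D\,\mu m}$, and $\partial_\mu b$ of the form potentials can be gauged away algebraically. No field equation is lost, since the action and the source are gauge invariant. What remains is
\beq
X=(\psi,h_{mn},\delta\phi^i,c_I)\,:\qquad H_{\mu\nu}=2\psi\,\eta_{\mu\nu}\,,\quad \delta g_{mn}=h_{mn}\,,\quad \delta F_I=\dd c_I\,,
\eeq
with $c_I$ an internal form. We write $[u]$ for the perturbation with $\psi=u$ and all other components zero. We also set
\beq
\chi_X=\delta\ln(\sqrt g\,w)=2\psi+\tfrac12\tr h\,.
\eeq

For such block-diagonal metrics, no term of the action mixes external and internal derivatives. The terms with external derivatives are those of ordinary Kaluza--Klein reduction, taken at each $y$. The others give the static energy
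\beq\label{U}
U=\int\Big[w^2\Big(\sum_q\rho_q-\mathcal R\Big)-3|\nabla w|^2\Big]\,,
\eeq
of which the background is a critical point. Let $\mathcal V\,Q(X,X)$ be the second-order term of $U$. The action is then
\beq\label{quad}
S=-\frac1{16\pi G}\int\dd^4x\,\big[K(\partial_\mu X,\partial^\mu X)+Q(X,X)\big]+\int\dd^4x\;T\,\psi(x,y')\,,
\eeq
where the symmetric bilinear form $K$ is, as in \cite{DT},
\begin{align}
K(X,Y)&=(X,Y)-\tfrac32\av{\chi_X\chi_Y}\,,\\
(X,X)&=\Big\langle\tfrac14h_{mn}h^{mn}+\tfrac18(\tr h)^2+\gamma_{ij}\delta\phi^i\delta\phi^j+\sum_I\tau_I|c_I|^2\Big\rangle\,.\label{norm}
\end{align}
In particular $K([u],Y)=-3\av{u\chi_Y}$.

We will not need the lower-order terms of $Q$, only two identities. An internal gauge transformation with parameters $\zeta=(\xi^m,\lambda_I)$ is the perturbation
\beq
\delta_\zeta=\big(\xi\cdot\nabla A,\;2\nabla_{(m}\xi_{n)},\;\xi\cdot\nabla\phi^i,\;\iota_\xi F_I+\dd\lambda_I\big)\,,\qquad \chi_{\delta_\zeta}=\Div\xi\,.
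\eeq
We write $\Xi u$ for the special case $\xi=w\nabla u$, $\lambda_I=0$, which has $\chi=-Lu$. The identities are
\beq\label{id}
Q(X,\delta_\zeta)=0\,,\qquad\qquad Q(X,[u])=-4K(X,\Xi u)\,.
\eeq
The first holds because $U$ is gauge invariant and stationary.

To prove the second, let $\mathcal S$ be the bilinear form of the full quadratic action, normalized to equal $p^2K+Q$ on perturbations of the type $X$. Pair $X$ with a perturbation $H'_{\mu\nu}$ of the external metric alone. The action has two derivatives, so
\[
\mathcal S(X,H')=\av{\big((a_0+p^2a_1)\eta^{\mu\nu}+a_2\,p^\mu p^\nu\big)H'_{\mu\nu}}\,,
\]
where $a_0,a_1,a_2$ are linear in $X$ and independent of $p$. Taking $H'_{\mu\nu}=2u\,\eta_{\mu\nu}$ and $p=0$ gives $Q(X,[u])=8\av{a_0u}$. Now consider the $D$-dimensional diffeomorphism generated by $(\partial^\mu u,\,-w\nabla^mu)$. It produces no off-diagonal metric, and its effect is $H'_{\mu\nu}=-2p_\mu p_\nu u$ minus $\Xi u$. It is a null direction of $\mathcal S$, so
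\[
-2p^2\av{\big(a_0+p^2(a_1+a_2)\big)u}=\mathcal S(X,\Xi u)=p^2K(X,\Xi u)\,.
\]
The order $p^2$ gives $K(X,\Xi u)=-2\av{a_0u}$, which proves \eqref{id}.

Setting $u=1$, or $X=\delta_\zeta$, in the second identity gives
\beq\label{id2}
Q(X,[1])=0\,,\qquad\qquad K(\delta_\zeta,\Xi u)=0\,.
\eeq

\subsection{Splitting the scalar perturbations}

Let $\HH$ be the space of smooth perturbations with $\chi=0$. On it $\psi=-\frac14\tr h$, and $K$ reduces to the positive product \eqref{norm}. Every $X$ is an element of $\HH$ plus $[\chi_X/2]$. The parts of $\delta_\zeta$ and $\Xi u$ in $\HH$ are
\beq
\bar\delta_\zeta=\delta_\zeta-[\tfrac12\Div\xi]\,,\qquad \Gamma u=\Xi u+[\tfrac12Lu]\,.
\eeq
From \eqref{id2} we obtain
\beq\label{Gamma}
(\Gamma u,\bar\delta_\zeta)=K([\tfrac12Lu],\delta_\zeta)=\tfrac32\av{\xi\cdot\nabla Lu}\,,\qquad (\Gamma u,\Gamma u')=\tfrac32\av{Lu\,Lu'}\,.
\eeq

Define first-order operators $D$ and $D_I$ on $\HH$ by
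\beq
(X,\bar\delta_\zeta)=\av{\xi^mD_mX}+\sum_I\av{\tau_I\,\lambda_I\cdot D_IX}\,.
\eeq
Up to terms without derivatives, $D_mX=-\frac12\big(\nabla^nh_{mn}+\frac12\nabla_m\tr h\big)$ and $D_IX=\dd^\dagger c_I$. Let $\HH_0$ be their common kernel. Then $\HH$ is the orthogonal sum of $\HH_0$ and the space of all $\bar\delta_\zeta$.\footnote{The Berger--Ebin theorem \cite{BergerEbin} states that, for a differential operator $P$ with injective symbol on a compact manifold, smooth sections split orthogonally into the range of $P$ and the kernel of $P^\dagger$. Apply it to $P\zeta=(\bar\delta_\zeta,\dd^\dagger\lambda_I)$ and to the section $(X,0)$. If $(X',s_I)$ is in the kernel of $P^\dagger$, testing with $\xi=0$, $\lambda_I=\dd s_I$ gives $\dd s_I=0$, and then $X'\in\HH_0$.} Any $\xi$ is $w\nabla u$ plus a vector with $\Div\xi=0$. By \eqref{Gamma} this refines the splitting to an orthogonal sum
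\beq\label{split}
\HH=\HH_0\oplus\HH_\Gamma\oplus\HH_1\,,\qquad \HH_\Gamma=\{\Gamma u\}\,,\qquad \HH_1=\{\delta_\zeta:\Div\xi=0\}\,.
\eeq

We now introduce the symmetric operator $\LL$ on $\HH$ defined by
\beq\label{L}
(X,\LL X)=Q(X,X)+2\av{w|DX|^2}+\sum_I\av{w\,\tau_I|D_IX|^2}\,.
\eeq
It has three properties.

First, $\LL$ is of Laplace type. The terms of $Q$ with two derivatives are those of the Fierz--Pauli, scalar and form Lagrangians. For $\psi=-\frac14\tr h$ they read
\[
\Big\langle w\Big(\tfrac14|\nabla h|^2+\tfrac18|\nabla\tr h|^2-\tfrac12\big|\nabla^nh_{mn}+\tfrac12\nabla_m\tr h\big|^2+|\nabla\delta\phi|^2+\sum_I\tau_I|\dd c_I|^2\Big)\Big\rangle\,.
\]
The terms added in \eqref{L} cancel the third one and complete $\dd^\dagger\dd$ to the Hodge Laplacian. Hence $\LL=-w\nabla^2+\text{lower order}$, which is also the leading part of $L$. Thus $\LL$ has a discrete spectrum, bounded below, with a complete set of smooth eigenvectors.

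Second, $\LL$ preserves $\HH_0$. For $X\in\HH_0$ the added terms vanish, and \eqref{id} gives
\[
(\LL X,\bar\delta_\zeta)=-\tfrac12Q(X,[\Div\xi])=2K(X,\Xi\Div\xi)=0\,.
\]

Third, $\LL$ acts on $\HH_\Gamma$ as the spin-2 operator. For $Y\in\HH$, \eqref{id} gives $Q(\Gamma u,Y)=\frac12Q([Lu],Y)=-2(\Gamma Lu,Y)$. By \eqref{Gamma}, $D\Gamma u=\frac32\nabla Lu$ and $D_I\Gamma u=0$, so the added terms contribute $3\av{w\nabla Lu\cdot DY}=3(\Gamma Lu,Y)$. Therefore
\beq\label{inter}
\LL\,\Gamma=\Gamma L\,.
\eeq

Being symmetric, $\LL$ also preserves $\HH_1$, and each of its eigenspaces splits according to \eqref{split}. We choose a real orthonormal eigenbasis $X_a$ of $\HH_0$ and set
\beq
\LL X_a=\mu_a^2X_a\,,\qquad \alpha_a=\sqrt2\,\psi_{X_a}\,.
\eeq
These are the physical scalars. None is a ghost, and we call the background \emph{stable} if all $\mu_a^2\ge0$.

Each $X_a$ gives a free wave. Indeed $Q(X_a,[u])=0$ by \eqref{id}, so $\mathcal S(X_a,Y)=(p^2+\mu_a^2)(X_a,Y)$ for all $Y$ of the type $X$. Both sides are gauge invariant in $Y$, so the relation extends to all $D$-dimensional perturbations when $p^2\neq0$. Both are polynomial in $p$, so it also holds at $p^2=0$.

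\subsection{The wave seen on a brane}

The scalar field equations from \eqref{quad} are
\beq
p^2K(X,Y)+Q(X,Y)=8\pi G\,T\,\psi_Y(y')\qquad\text{for all }Y\,.
\eeq
Any $Y$ is the sum of some $\delta_\zeta$, some $[u]$ and an element of $\HH_0$. We test with these in turn.

Taking $Y=\delta_\zeta$ gives $K(X,\delta_\zeta)=0$, because $\nabla A(y')=0$. By \eqref{id} we then have $Q(X,[u])=0$, and taking $Y=[u]$ gives
\[
\av{u\chi_X}=-\frac{8\pi G\,T}{3p^2}\,u(y')\,.
\]
So $\chi_X$ is a delta function at $y'$, with $\av{\chi_X}=-8\pi GT/(3p^2)$. Let $u_0$ solve $-Lu_0=\chi_X-\av{\chi_X}$; it is smooth away from $y'$. The difference $X-\Xi u_0-[\frac12\av{\chi_X}]$ has $\chi=0$, and by \eqref{id2} it is orthogonal to all $\delta_\zeta$. It can therefore be expanded on the $X_a$, and taking $Y=X_a$ fixes the coefficients:
\beq
X=\Xi u_0-\frac{8\pi G\,T}{6p^2}\,[1]+8\pi G\,T\sum_a\frac{\psi_{X_a}(y')}{p^2+\mu_a^2}\,X_a\,.
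\eeq
Conversely, this $X$ passes all three tests, so it is the solution.

The first term is a gauge transformation of the internal coordinates, and does not contribute to $\psi$ at a brane position. Adding the spin-2 sector, and dropping four-dimensional gauge terms, we find
\beq\label{wave}
\boxed{\;\begin{aligned}
\frac{H_{\mu\nu}(p,y)}{16\pi G}={}&\frac{T_{\mu\nu}-\frac12\eta_{\mu\nu}T}{p^2}+\sum_{k\ge1}\frac{\omega_k(y)\omega_k(y')}{p^2+m_k^2}\Big(T_{\mu\nu}-\tfrac13\eta_{\mu\nu}T\Big)\\
&+\sum_a\frac{\alpha_a(y)\alpha_a(y')}{p^2+\mu_a^2}\;\tfrac12\,\eta_{\mu\nu}T
\end{aligned}\;}
\eeq
The series are understood as distributions in $y$, which are smooth for $y\ne y'$. For $y=y'$ the formula is to be read mode by mode. This suffices for radiation, since only finitely many modes propagate at a given frequency.

The first term is the wave of General Relativity, and the second is the Kaluza--Klein graviton tower. The third is the breathing tower. Consider a plane wave $H_{\mu\nu}=2\psi\eta_{\mu\nu}$ with angular frequency $\Omega$ and wave vector $\vec k$, where $\Omega^2=\mu_a^2+\vec k^{\,2}$. Its tidal field is that of the strain $2\psi(\delta_{ij}-k_ik_j/\Omega^2)$. This is a breathing deformation $2\psi$ of the transverse plane, with a longitudinal part $2\psi\mu_a^2/\Omega^2$. For $\mu_a=0$ it is the mode of \cite{ALG}, whose amplitude $f_N$ equals $-4\psi$.

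\section{The breathing tower and its effects in four dimensions}\label{sec:effects}

The $\alpha_a$ and $\mu_a$ depend on all details of the theory, and can rarely be computed. We now derive properties of them that do not. Throughout, $y$ and $y'$ are brane positions.

\subsection{A kernel identity and the high-frequency signals}\label{sec:high}

Let $f$ decrease rapidly at $+\infty$. Take the integral kernel of $f(\LL)$ with respect to $\av{\cdot}$, and evaluate $\sqrt2\,\psi$ at both ends:
\beq
\mathcal K_f(y,y')=\sum_Yf(\Lambda_Y)\,2\,\psi_Y(y)\psi_Y(y')\,.
\eeq
The sum runs over an orthonormal eigenbasis of all of $\HH$, with eigenvalues $\Lambda_Y$. We evaluate it using \eqref{split}.

Elements of $\HH_1$ have $\psi=\xi\cdot\nabla A$, and do not contribute at brane positions. By \eqref{Gamma} and \eqref{inter}, an orthonormal eigenbasis of $\HH_\Gamma$ is $\sqrt{2/3}\;\Gamma\omega_k/m_k^2$ with $k\ge1$, and the eigenvalues are $m_k^2$. At a brane position $\psi_{\Gamma u}=\frac12Lu$, so these vectors have $\sqrt2\,\psi=\omega_k/\sqrt3$. Hence
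\beq\label{kernel}
\sum_a\alpha_a(y)\alpha_a(y')f(\mu_a^2)+\frac13\sum_{k\ge1}\omega_k(y)\omega_k(y')f(m_k^2)=\mathcal K_f(y,y')\,.
\eeq
The two towers together thus form the kernel of a Laplace-type operator, to which local methods apply. Note that the massless graviton is missing from the second sum.

As a first application, set $y=y'$ and $f(x)=e^{-tx}$, and define
\beq
B_t(y)=\sum_a\alpha_a(y)^2e^{-t\mu_a^2}\,,\qquad \Theta_t(y)=\sum_{k\ge0}\omega_k(y)^2e^{-tm_k^2}\,.
\eeq
As $t\to0$, the diagonal heat kernel of a Laplace-type operator behaves as $C(y)\,t^{-N/2}$ times the identity, where $C(y)>0$ depends only on the leading symbol and the measure \cite{BGV}. So $C(y)$ is the same for $\LL$ and $L$.

It remains to find the squared norm of the linear function $\sqrt2\,\psi$ at a point. For the pointwise norm in \eqref{norm}, the ratio $2\psi^2/|X|^2$ is largest for $h_{mn}=2\sigma g_{mn}$ with no matter perturbation. There $\psi=-N\sigma/2$ and $|X|^2=N(N+2)\sigma^2/2$, so the ratio is $N/(N+2)$. Equation \eqref{kernel} then gives $B_t/\Theta_t\to\frac N{N+2}-\frac13$. By Karamata's Tauberian theorem \cite{BGV},
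\beq\label{ratio}
\boxed{\;\lim_{\Lambda\to\infty}\ \frac{\sum_{\mu_a^2\le\Lambda^2}\alpha_a(y)^2}{\sum_{m_k\le\Lambda}\omega_k(y)^2}=\frac{2(N-1)}{3(N+2)}\;}
\eeq
This is the value known for flat tori \cite{GRW,Han}; we see that it holds on every background. For $N\ge2$, each brane therefore sees infinitely many breathing lines.

These lines are independent of the five polarizations of the massive gravitons. A massive scalar wave has the linearized four-dimensional Ricci scalar $-6\mu_a^2\psi\neq0$. This quantity is gauge invariant, and it vanishes for transverse-traceless fields. The transverse-traceless gauge used for the massive modes in \cite{ALG} thus captures only their spin-2 part.

The identity \eqref{kernel} also bounds the amplitudes from above. A symmetric Laplace-type operator can be written as $\LL=\hat\nabla^\dagger\hat\nabla+E$, with a metric connection $\hat\nabla$ and a symmetric matrix $E(y)$ \cite{BGV}. Choose $\varkappa\ge0$ with $E\ge-\varkappa$. The norm of the heat kernel of $\LL$ is then at most $e^{\varkappa t}$ times the heat kernel of $L$ \cite{HSU}. Hence, for all $t>0$,
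\beq\label{upper}
B_t(y)+\tfrac13\big(\Theta_t(y)-1\big)\le\frac N{N+2}\,e^{\varkappa t}\,\Theta_t(y)\,.
\eeq

\subsection{A sum rule between two branes}

Now take $y\ne y'$, and let $d$ be their distance in the metric $g_{mn}/w$. This is the light travel time between the branes, measured in $x^0$.

The wave equations $\partial_t^2+\LL$ and $\partial_t^2+L$ both propagate at unit speed in this metric. Consequently \cite{CGT}, the kernels of $f(\LL)$ and $f(L)$ vanish at $(y,y')$ whenever
\beq\label{test}
f(\mu^2)=\int\dd t\,\varphi(t)\cos(\mu t)\,,\qquad \varphi\in C_c^\infty(-d,d)\,.
\eeq
Since $f$ is entire in $\mu^2$, negative eigenvalues cause no difficulty. The vanishing for $L$ reads $\sum_{k\ge1}\omega_k(y)\omega_k(y')f(m_k^2)=-f(0)$, because $\omega_0=1$. The vanishing for $\LL$ sets the right-hand side of \eqref{kernel} to zero. Together they give
\beq\label{sumrule}
\boxed{\;\sum_a\alpha_a(y)\,\alpha_a(y')\,f(\mu_a^2)=\frac13\,f(0)\;}
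\eeq
which is \eqref{intro}. The interpretation is visible in \eqref{wave}. The massless graviton couples to $T$ with $\frac12$ instead of $\frac13$. Left alone, this mismatch would send a signal across the extra dimensions instantly, and the breathing tower has to cancel it.

We now turn \eqref{sumrule} into a bound on amplitudes and frequencies, assuming that the background is stable. The choice of test function adapts a method used to bound Laplace eigenvalues by distances \cite{FT}. Fix an integer $n>N$, set $\ell=d/(\sqrt3\,n)$, and define
\beq
Z(y)=\sum_a\frac{\alpha_a(y)^2}{(1+\ell^2\mu_a^2)^{n/2}}=\frac1{\Gamma(n/2)}\int_0^\infty\dd t\;t^{n/2-1}e^{-t}\,B_{\ell^2t}(y)\,,
\eeq
where $\Gamma(n/2)$ is Euler's function. This measures the breathing strength on the brane at $y$ at frequencies up to about $1/\ell$. It is finite, because $B_t=O(t^{-N/2})$ at small $t$ and $B_t$ is non-increasing. For the same reason, \eqref{upper} bounds it in terms of $\varkappa$ and the spin-2 data.

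For $\Lambda\ge0$, set $z=\Lambda d/n$ and
\beq
f(\mu^2)=\Big(\frac{\sin x}{x}\Big)^n\,,\qquad x=\frac dn\sqrt{\mu^2-\Lambda^2}\,.
\eeq
As a function of $\mu$, this is even, entire of exponential type $d$, and $O(|\mu|^{-n})$ on the real axis. By the Paley--Wiener theorem it has the form \eqref{test}, with $\varphi$ continuous and supported in $[-d,d]$. Shrinking the support slightly and smoothing $\varphi$ gives admissible test functions. These are uniformly $O(|\mu|^{-n})$, so dominated convergence and the finiteness of $Z$ extend \eqref{sumrule} to $f$.

We have $f(0)=(\sinh z/z)^n$, and $0<f\le f(0)$ for $0\le\mu<\Lambda$. For $\mu\ge\Lambda$ we use $1/\sin^2x\ge1/x^2+1/3$. This follows from the Laurent series for $|x|<\pi$, and is immediate otherwise. It gives
\[
|f(\mu^2)|\le\big(1+\ell^2(\mu^2-\Lambda^2)\big)^{-n/2}\le\Big(\frac{1+z^2/3}{1+\ell^2\mu^2}\Big)^{n/2}\,.
\]
Divide \eqref{sumrule} by $f(0)$, and apply the Cauchy--Schwarz inequality to the terms with $\mu_a\ge\Lambda$. The result is
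\beq\label{bound}
\boxed{\;\sum_{\mu_a<\Lambda}\big|\alpha_a(y)\,\alpha_a(y')\big|\ \ge\ \frac13-\sqrt{Z(y)Z(y')}\;\Big(\frac{z\sqrt{1+z^2/3}}{\sinh z}\Big)^n\,,\qquad z=\frac{\Lambda d}{n}\;}
\eeq
The last factor equals $1$ at $\Lambda=0$, and decays like $e^{-\Lambda d}$ times a power.

At $\Lambda=0$ the sum is empty, and we obtain $Z(y)Z(y')\ge1/9$. Weakening the breathing waves on one brane therefore strengthens them on every other. The constant is attained when $\M$ is a circle, where the only mode has $\alpha^2=1/3$.

At large $\Lambda$, \eqref{bound} shows that breathing waves of gravitational strength are present below a mass $\Lambda$ for which $\Lambda d$ is only logarithmic in $Z(y)Z(y')$. To push all of them above $\Lambda$, the product $Z(y)Z(y')$ must be exponentially large in $\Lambda d$. Every brane position has a partner $y'$, so these statements apply to any brane.

\subsection{A universal breathing deformation and the lowest frequency}\label{sec:vol}

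Consider the element of $\HH$ given by
\beq
X_*:\qquad h_{mn}=2\sigma g_{mn}\,,\quad \psi=-\frac N2\,\sigma\,,\quad \delta\phi=c_I=0\,,\qquad \sigma=e^{-2A}\,.
\eeq
For any $Y\in\HH$ we have
\beq\label{overlap}
(X_*,Y)=\frac{N+2}4\av{\sigma\tr h_Y}=\frac{N+2}{4\mathcal V}\int\tr h_Y=-\frac{N+2}{\mathcal V}\int\psi_Y\,.
\eeq
This is proportional to the change of the volume of $\M$ under $Y$. It vanishes for $Y=\bar\delta_\zeta$, so $X_*\in\HH_0$. Thus $X_*$ is a physical deformation on every background, and it extends the radion of \cite{CGR} to all $N$.

Its norm is $(X_*,X_*)=\frac12N(N+2)\av{e^{-4A}}$. Expand $-X_*/\sqrt{(X_*,X_*)}=\sum_ab_aX_a$, so that $\sum_ab_a^2=1$. Since $X_*$ is smooth, the series converges with all derivatives, and
\beq\label{alphastar}
\sum_ab_a\,\alpha_a(y)=\sqrt{\frac N{N+2}}\;\frac{e^{-2A(y)}}{\sqrt{\av{e^{-4A}}}}\,.
\eeq
At the minimum of $A$ this is at least the unwarped value $\sqrt{N/(N+2)}$.

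In general $X_*$ is not a single mode, but its mean squared mass can be computed. To first order, the external Ricci tensor is
\[
\mathcal R_{D\,\mu\nu}=-\partial_\mu\partial_\nu\chi-\eta_{\mu\nu}\big[\square_4\psi+w(\Delta A+4|\nabla A|^2)\big]\,,
\]
where the last term is evaluated on the perturbed fields. For a free wave in $\HH_0$, the external Einstein equation is therefore $\square_4\psi=w\,\delta W$, with $W$ defined in \eqref{bg1}. Applying this to each $X_a$ and summing gives $\psi_{\LL X_*}=w\,\delta_{X_*}W$.

Under $X_*$ the terms of $W$ vary as
\begin{align*}
\delta\rho_q&=-2q\sigma\rho_q\,,\qquad\qquad \delta|\nabla A|^2=2\nabla A\cdot\nabla\psi-2\sigma|\nabla A|^2\,,\\
\delta(\Delta A)&=\Delta\psi-2\sigma\Delta A+(N-2)\nabla\sigma\cdot\nabla A\,.
\end{align*}
With $\nabla\sigma=-2\sigma\nabla A$ and $\Delta\sigma=\sigma(4|\nabla A|^2-2\Delta A)$, we find
\beq
\psi_{\LL X_*}=-\frac2{N+2}\sum_qq(q-1)\rho_q-(N-2)\Delta A-4(N-1)|\nabla A|^2\,.
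\eeq
We insert this in \eqref{overlap} with $Y=\LL X_*$. The term $\Delta A$ integrates to zero, and
\beq\label{mubar}
\boxed{\;\bar\mu^2\equiv\sum_ab_a^2\mu_a^2=\frac{\displaystyle\int\Big[\frac4{N(N+2)}\sum_{q\ge2}q(q-1)\rho_q+\frac{8(N-1)}N|\nabla A|^2\Big]}{\displaystyle\int e^{-2A}}\;}
\eeq
Since $\sum_ab_a^2=1$, some mode with $b_a\ne0$ has $\mu_a^2\le\bar\mu^2$. By \eqref{overlap}, that mode changes the internal volume and has $\alpha_a\not\equiv0$.

The scalar potential and the sigma model have dropped out of \eqref{mubar}. However steep the potential, it cannot raise the lightest breathing mode above a scale set by the fluxes and the gradient of the warp factor. The fluxes can be eliminated too. The trace of \eqref{bg2} gives $\int\sum_qq\rho_q=\int[\mathcal R+4(N-1)|\nabla A|^2]$, and $q\le N$, so
\beq\label{geom}
\bar\mu^2\le\frac{4(N-1)}{N(N+2)}\;\frac{\int\big(\mathcal R+6N|\nabla A|^2\big)}{\int e^{-2A}}\,.
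\eeq
Both bounds are sharp: they equal the lowest $\mu_a^2$ on stable Ricci-flat backgrounds, and on the flux-stabilized sphere of Appendix~\ref{app}. They do not involve $m_1$, and they improve on $\mu^2\le\frac43m_1^2$ \cite{MV,BBH} whenever the fluxes and the warp gradient are small on the Kaluza--Klein scale.

\subsection{The massless breathing mode}

Call $Y$ an infinitesimal modulus if $Q(Y,\cdot)=0$, that is, if it is an $x$-independent solution of the linearized equations. Every massless $X_a$ is one.

Conversely, given such a $Y$, solve $-Lu=\chi_Y-\av{\chi_Y}$ and set $Y'=Y-\Xi u-[\frac12\av{\chi_Y}]$. Then $Y'\in\HH$, and $Q(Y',\cdot)=0$ by \eqref{id} and \eqref{id2}. The second identity in \eqref{id} shows that $Y'$ is orthogonal to $\HH_\Gamma$. So $Y'=X+\delta_\zeta$ with $X\in\HH_0$ and $\delta_\zeta\in\HH_1$, and $\LL X=0$. Since $\av{\chi_Y}=\delta_Y\ln\mathcal V$, at a brane position
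\beq
\psi_X(y)=\tfrac12\,\delta_Y\ln\big(e^{2A(y)}/\mathcal V\big)\,.
\eeq
A brane therefore sees a massless breathing mode if and only if some infinitesimal modulus changes $e^{2A(y)}/\mathcal V$. This is the squared ratio of the mass scales on the brane to the four-dimensional Planck mass.

As an application, suppose that \eqref{action} is classically scale invariant. By this we mean that $\delta g_D=2g_D$, $\delta\phi^i=v^i(\phi)$, $\delta F_I=0$ rescales the action by a constant, for some vector field $v$. After a rescaling of $x^\mu$, this gives the modulus $Y=(0,2g_{mn},v^i,0)$, with constant $\chi_Y=N$. Then $u=0$, $\psi_X(y)=-N/2$, and
\[
(X,X)\le(Y,Y)=\tfrac12N(N+2)+\av{|v|^2}\,.
\]
By the Cauchy--Schwarz inequality, at every brane position,
\beq\label{massless}
\sum_{\mu_a=0}\alpha_a(y)^2\ \ge\ \frac{N^2}{N(N+2)+2\av{|v|^2}}\,.
\eeq
In such theories the massless signature of \cite{ALG} survives any warping and fluxes. For a constant dilaton shift $v$, the lower bound does not depend on the background at all.

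\section{Summary and discussion}\label{sec:disc}

We asked whether the breathing signature of extra dimensions survives in a general warped flux compactification, and with what amplitude. We now collect the answers and their limits.

\subsection*{Results and comments}

For every smooth Minkowski compactification of \eqref{action}, the wave on a brane is \eqref{wave}. Its breathing part is never absent. The amplitudes obey the sum rule \eqref{sumrule} and the asymptotic law \eqref{ratio}, and some breathing mode has squared mass at most \eqref{mubar}. These statements need no stability assumption. On stable backgrounds, \eqref{bound} bounds the amplitudes and frequencies together.

The sum rule is also insensitive to the frame in which brane matter is coupled. Suppose that it couples to $e^{2\beta(\phi)}g_D$. Brane positions are then the critical points of $A+\beta$, and $\psi$ is replaced by $\psi+\partial_i\beta\,\delta\phi^i$ in the definition of $\alpha_a$. The derivations of \eqref{wave}, \eqref{kernel}, \eqref{sumrule} and \eqref{bound} use only that this function involves no derivatives, vanishes on $\delta_\zeta$, and equals $u$ on $[u]$. They are therefore unchanged, while the limit in \eqref{ratio} increases by $2|\partial\beta|^2$.

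The results have the following limits.
\begin{enumerate}
\item We have not treated singular sources such as orientifold planes, Chern--Simons terms, or a curved external space-time. String vacua with these ingredients are not covered by our proofs.
\item The source is a conserved probe at linear order. The self-gravity of a binary, and the scalar charges of compact objects, require a separate calculation.
\item The mode bounded by \eqref{mubar} could happen to vanish at a particular brane. It is \eqref{bound} that guarantees a signal on a given brane.
\end{enumerate}

\subsection*{Observability of the effects}

A massless or very light breathing mode can be excited in the band of present detectors. It also mediates a long-range force, and the Cassini measurement \cite{Cassini} requires $\sum\alpha_a(y)^2\lesssim10^{-5}$ for such modes on our brane, in the absence of screening. By \eqref{massless}, this excludes every scale-invariant model of the present class with $|v|$ of order one and minimally coupled brane matter. This extends to warped backgrounds the conclusion reached for tori in \cite{Du}.

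The same bound limits the breathing waves from sources on our brane, whose amplitude is proportional to $\alpha_a(y)^2$. It does not limit those from sources on another brane, whose amplitude is proportional to $\alpha_a(y)\alpha_a(y')$. These are the products that enter the sum rule, and they cannot all be small. The Randall--Sundrum model illustrates this: the product is $1/3$ however weak the coupling to one of the branes. Sources without an electromagnetic counterpart are thus a natural place to search for the polarization.

Our frequency bounds are upper bounds, and they do not by themselves bring a stabilized breathing mode into the interferometer band. For $d\lesssim10^{-4}\,$m, the scale $c/d$ exceeds $10^{12}\,$Hz, and the observational difficulties described in \cite{ALG} remain. If that range becomes accessible, the predictions are specific. Breathing lines must accompany the spin-2 lines. For minimally coupled matter, their relative strength \eqref{ratio} tends to $1/6$, $4/15$, $1/3$, $8/21$ and $5/12$ for $N=2,\dots,6$, whatever the shape of the extra dimensions.

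\appendix

\section{Checks on explicit backgrounds}\label{app}

\subsection*{Ricci-flat products}

Take $A=0$ and no matter. Then $D_m$ is proportional to the internal de Donder operator, and $\LL$ is the Lichnerowicz operator that governs $h_{mn}$ in \cite{ALG}. It acts on $\sigma g_{mn}$ as $-\Delta$, so
\[
\mathcal K_f(y,y')=\frac N{N+2}\sum_{k\ge0}\omega_k(y)\omega_k(y')f(m_k^2)\,,
\]
and \eqref{upper} is saturated on a flat torus. By \eqref{kernel}, the massless breathing mode has $\alpha^2=N/(N+2)$. Each massive graviton is accompanied by a degenerate scalar with $\alpha_k^2=\frac{2(N-1)}{3(N+2)}\,\omega_k^2$. Every level of \eqref{wave} then has the tensor structure $T_{\mu\nu}-\eta_{\mu\nu}T/(N+2)$ of $D$-dimensional gravity, as it should.

\subsection*{The Randall--Sundrum model}

This background is not smooth, so it provides only a formal check. Take $N=1$ and $A$ linear on an interval, with $w$ running from $1$ to $w_1<1$. Then $\av{w^{-2}}=1/w_1$, and \eqref{mubar} gives $\bar\mu=0$. Equation \eqref{alphastar} gives $\alpha^2=w_1/3$ on one brane and $\alpha^2=1/(3w_1)$ on the other. These match the Brans--Dicke parameters of \cite{GT}, and the product of the two couplings is $1/3$.

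\subsection*{A flux-stabilized sphere}

Take $\M=S^2$ of unit radius with a two-form flux, $A=0$ and $\rho_0=\rho_2=1$ \cite{RSS}. There is no massless scalar. The spin-2 masses are $m_l^2=l(l+1)$, and the scalar masses are known to be \cite{RSS,HLZ}
\beq
\mu_{l\pm}^2=m_l^2+\tfrac12\pm\tfrac12s_l\,,\qquad s_l=\sqrt{1+12m_l^2}\,,
\eeq
with $l\ge0$ for the upper sign and $l\ge2$ for the lower one. The lightest is $\mu_{0+}^2=1$, which equals the right-hand sides of both \eqref{mubar} and \eqref{geom}. For the analogous three-sphere, \eqref{mubar} gives $\bar\mu^2/m_1^2=16/15$, the value for the volume modulus quoted in \cite{BBH}.

By symmetry, $\alpha_{l\pm}^2=r_{l\pm}\,\omega_l^2$ for each spherical harmonic $\omega_l$, with constants $r_{l\pm}$. To find them, consider $X\in\HH$ with $h_{mn}=2\omega_lg_{mn}$ and no matter perturbation. It has $(X,X)=4$, $Q(X,X)=4-4m_l^2$ and $2\av{|DX|^2}=8m_l^2$. Hence $(X,\LL X)/(X,X)=m_l^2+1$. For $l\ge1$, the zeroth and first moments of \eqref{kernel} at level $l$ read
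\[
\sum_\pm r_{l\pm}+\tfrac13=\tfrac12\,,\qquad \sum_\pm r_{l\pm}\,\mu_{l\pm}^2+\tfrac13m_l^2=\tfrac12(m_l^2+1)\,.
\]
Their solution is
\beq
r_{l\pm}=\frac1{12}\Big(1\pm\frac5{s_l}\Big)\,.
\eeq
At $l=1$ this gives $r_{1-}=0$, in agreement with the absence of that mode. Continued to $l=0$, it gives the correct value $r_{0+}=\frac12$, together with a fictitious mode with $\mu^2=0$ and $r_{0-}=-\frac13$. This fictitious term is exactly the right-hand side of \eqref{sumrule}, moved to the left.

\end{document}
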